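\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\bC{\mathbb C}
\newcommand\CS{\mathcal S}
\newcommand\ep{\epsilon}
\newcommand\al{\alpha}
\newcommand\el{\mathsf{ell}}
\newcommand\ad{\mathsf{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Yang--Mills integrals and formal degrees]{Yang--Mills integrals and formal degrees of unipotent discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, for every semisimple Lie algebra, the contour integrals that Moore, Nekrasov and Shatashvili attached to the supersymmetric Yang--Mills matrix models in dimensions $4$, $6$ and $10$. In dimensions $4$ and $6$ the answer is a sum of squares of formal degrees of unipotent discrete series, taken at $q=1$. In dimension $10$ it is a similar sum over pairs of commuting $\mathfrak{sl}_2$-triples.
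\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} In this paper, we find closed formulas for the Yang--Mills integrals of an arbitrary semisimple Lie algebra $\fg$. These numbers arise when supersymmetric Yang--Mills theory in dimension $D=4$, $6$ or $10$ is reduced to a point, and they are the bulk terms of a Witten index \cite{Y,SeSt,GG}. Moore, Nekrasov and Shatashvili \cite{MNS} converted them, by a physical argument, into iterated residues on a Cartan subalgebra. We take the residues as the definition and prove nothing about that conversion. For $D=4$ and $6$ we show (Theorem \ref{t:main}) that their value is, up to sign,
\begin{equation}\label{e:intro}
\sum_{e}\frac1{|A(e)|}\prod_j\Big(\frac j{j+1}\Big)^2 .
\end{equation}
Here $e$ runs over the distinguished nilpotent orbits and $A(e)$ is the component group in the adjoint group. The number $j$ runs, with multiplicity, over the spins of $\fg$ under an $\mathfrak{sl}_2$-triple through $e$. For $D=10$ the value is the sum of the analogous numbers for the reductive centralizers of all nilpotent orbits.

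The case of $\mathfrak{sl}_N$ is in \cite{MNS}. For other Lie algebras the residues have been computed one at a time \cite{KrSt,St,F}. For $D=4$, Pestun \cite{P} reached the classical algebras of rank at most $11$ together with $G_2,F_4,E_6$, and conjectured formulas for the series $B,C,D$. Lee and Yi \cite{LY1,LY2} proposed formulas for trigonometric versions of the integrals as sums over elliptic Weyl group elements, and checked them in low rank. For $D=10$ these involve the count of vacua by Kac and Smilga \cite{KaSm}. Hwang and Yi \cite{HY} found a recursion relating the trigonometric and the original integrals. Together these proposals give a recursive recipe. To our knowledge it had not been proved for general $\fg$, and the closed formulas are new.

Our starting point is an idea of Ciubotaru and Opdam \cite{CO}. It is that formal degrees, which are residues of the Plancherel density, can also be reached from the elliptic pairing of $W$-characters with $1/\det(1-qw)$, through the Euler--Poincar\'e formula and Lusztig's exotic Fourier transform. We show that the trigonometric Yang--Mills integral is the elliptic part of a Molien--Weyl integral. For $D=4$ it is then an elliptic pairing, which the unitarity of the Fourier transform turns into a sum of squares of formal degrees. For $D=6$ and $10$ we take the elliptic part of the spectral expansion, where the formal degrees appear directly. None of the conjectures of \cite{CO} is assumed.

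\subsection{} Section \ref{s:YM} defines the integrals, states the theorem, and introduces the trigonometric integrals and locates their poles. Section \ref{s:spec} gives the spectral expansion, which comes from Heckman--Opdam \cite{HO} and Kazhdan--Okounkov \cite{KO}, and estimates its elliptic part. Section \ref{s:fd} computes the sum of the squares of the formal degrees. The theorem is proved in section \ref{s:proof}, which ends with generating functions for the classical series. Appendix \ref{s:exc} lists the values of (\ref{e:intro}) in the exceptional types.

\section{Yang--Mills integrals}\label{s:YM}

\subsection{} Algebraic groups are complex, except in section \ref{s:fd}. Let $G$ be a connected semisimple group of rank $r$ with Lie algebra $\fg$. Fix a maximal torus $T$, with roots $R\supset R^+$ and Weyl group $W$. We use the simple roots as coordinates $\xi_1,\dots,\xi_r$ on the real Cartan subalgebra.

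Fix $n\in\{0,1,3\}$ and put $D=2n+4$. For positive real numbers $E=(E_0,\dots,E_n)$, set
\[
\kappa(E)=\frac1{E_0}\prod_{a=1}^n\frac{E_0+E_a}{E_a},\qquad
\omega_E(\xi)=\frac{\xi^2}{\xi^2+E_0^2}\prod_{a=1}^n\frac{\xi^2+(E_0+E_a)^2}{\xi^2+E_a^2}.
\]
Let $\mathcal R$ be the following linear operation on rational functions whose poles lie on hyperplanes with real linear parts. For $k=1,\dots,r$ in turn, keeping the later variables real and generic, replace the function by $\sqrt{-1}$ times the sum of its residues in $\xi_k$ in the open upper half plane. In other words, close each contour upward and discard the arc at infinity.

\begin{definition}
The Yang--Mills integral of $\fg$ in dimension $D$ is
\[
Z^D_\fg(E)=\frac{\kappa(E)^r}{|W|}\,\mathcal R\Big[\prod_{\al\in R^+}\omega_E(\al(\xi))\Big].
\]
\end{definition}

For $D=10$, the quantity of interest is the continuation of this function to the hyperplane $E_0+E_1+E_2+E_3=0$. There the integrand is that of \cite{MNS}, up to the convention for the overall sign.

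Call a subset $\Gamma\subset R^+$ spanning if it has rank $r$.

\begin{lemma}\label{l:ursell}
We have
\[
Z^D_\fg(E)=\frac{\kappa(E)^r}{|W|}\sum_{\Gamma\ \mathrm{spanning}}\int_{\mathbb R^r}\prod_{\al\in\Gamma}\big(\omega_E(\al(\xi))-1\big)\frac{d\xi}{(2\pi)^r},
\]
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
Expand $\prod\omega_E=\sum_{\Gamma\subset R^+}\prod_\Gamma(\omega_E-1)$. Since $\omega_E(\xi)-1=O(1/(1+\xi^2))$, a spanning term is absolutely integrable. By Fubini's theorem its integral is computed by $\mathcal R$. Any other term is invariant under translation along a nonzero real vector. If the last nonzero coordinate of this vector is the $k$-th, then after $k-1$ steps of $\mathcal R$ the term does not depend on $\xi_k$, and the next step gives zero.
\end{proof}

\subsection{} Let $H$ be a reductive group, possibly disconnected, with Lie algebra $\fh$. Let $V_j$ be the irreducible $SL_2$-module of dimension $2j+1$. For a homomorphism $\varphi:SL_2\to H$, let $H_\varphi$ be its centralizer and put
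\[
m(\varphi,\fh)=\prod_j\Big(\frac j{j+1}\Big)^{[\fh:V_j]}.
\]
With sums taken over $H$-conjugacy classes, define
\begin{equation}
z(H)=\sum_{\varphi:\ H_\varphi\text{ finite}}\frac{m(\varphi,\fh)^2}{|H_\varphi|},\qquad
z^{(2)}(H)=\sum_{\text{all }\varphi}z(H_\varphi).
\end{equation}
Both vanish unless $H^\circ$ is semisimple. In that case, counting orbits gives
\begin{equation}\label{e:isog}
z(H)=\frac{z(H^\circ_\ad)}{|\pi_0(H)|\,|Z(H^\circ)|},\qquad
z^{(2)}(H)=\frac{z^{(2)}(H^\circ_\ad)}{|\pi_0(H)|\,|Z(H^\circ)|}.
\end{equation}
The number $z(G_\ad)$ is (\ref{e:intro}).

\begin{theorem}\label{t:main}
Let $\fg$ be any semisimple Lie algebra.
\begin{enumerate}
\item For all $E$, we have $(-1)^rZ^4_\fg(E)=z(G_\ad)$ and $Z^6_\fg(E)=z(G_\ad)$.
\item The function $Z^{10}_\fg(E)$ is rational and has no pole along the hyperplane $E_0+E_1+E_2+E_3=0$. Its restriction to this hyperplane is the constant $z^{(2)}(G_\ad)$.
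\end{enumerate}
\end{theorem}

\subsection{} We pass to trigonometric integrals. Write $H_c$ for a maximal compact subgroup of $H$; Haar measures on compact groups have mass $1$. For $0<q_0,\dots,q_n<1$, put $c=q_0^{(1-n)/2}$ and
\begin{equation}
I_H=I^D_H(q_0,\dots,q_n)=c^{\dim\fh}\int_{H_c}\frac{\prod_{a=1}^n\det_\fh(1-q_0q_ak)}{\prod_{a=0}^n\det_\fh(1-q_ak)}\,dk.
\end{equation}
Set $\sigma=2-x-x^{-1}$ and $b(v)=v+v^{-1}-2$, so that $(1-vx)(1-v/x)=v(\sigma+b(v))$. Define
\begin{equation}\label{e:omega}
\omega(x)=\frac{\sigma\prod_{a=1}^n(\sigma+b(q_0q_a))}{\prod_{a=0}^n(\sigma+b(q_a))},\qquad
F=\frac c{1-q_0}\prod_{a=1}^n\frac{1-q_0q_a}{1-q_a}.
\end{equation}
For a Levi subgroup $L\supset T$, the Weyl integration formula reads
\[
I_L=\frac{F^r}{|W_L|}\int_{T_c}\prod_{\al\in R_L^+}\omega(\al(t))\,dt.
\]
Let $\mu$ be the M\"obius function of the set of these Levi subgroups. Thus $\sum_{L\supset M}\mu(L)$ is $1$ if $M=G$ and $0$ otherwise.

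\begin{definition}
The elliptic part of $I_G$ is
\begin{equation}\label{e:Omega}
\Omega^D_G=\sum_{L\supset T}\mu(L)\frac{|W_L|}{|W|}I_L
=\frac{F^r}{|W|}\sum_{\Gamma\ \mathrm{spanning}}\int_{T_c}\prod_{\al\in\Gamma}\big(\omega(\al(t))-1\big)dt.
\end{equation}
\end{definition}

The next proposition is a precise form of the relation found in \cite{HY}. For a semisimple element $s$, write $G_s$ and $\fg_s$ for its centralizers.

\begin{proposition}\label{p:scale}
Let $q_a=e^{-\ep E_a}$ with $E_a>0$. Then
\[
\lim_{\ep\to0^+}\Omega^D_G=\sum_s\frac{Z^D_{\fg_s}(E)}{|\pi_0(G_s)|\,|Z(G_s^\circ)|},
\]
where $s$ runs over the semisimple classes for which $\fg_s$ is semisimple.
\end{proposition}

\begin{proof}
By (\ref{e:omega}), we have $\ep F\to\kappa(E)$ and $\omega(e^{i\ep\xi})\to\omega_E(\xi)$, and
\begin{equation}\label{e:bound}
|\omega(e^{i\theta})-1|\le C\ep^2/(\ep^2+\theta^2)\qquad(|\theta|\le\pi).
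\end{equation}
Fix a spanning set $\Gamma$ and a basis contained in it. The common kernel of this basis in $T_c$ is finite. Outside a fixed neighbourhood of the kernel, the integral in (\ref{e:Omega}) is $O(\ep^{r+1})$.

Near a point $s$ of the kernel, substitute $t=s\exp(i\ep\xi)$. Dominated convergence applies by (\ref{e:bound}). A factor with $\al(s)\ne1$ tends to $0$, so only sets $\Gamma$ inside the root system $R_s$ of $\fg_s$ survive. Using the simple roots of $R_s$ as coordinates divides the measure by $[X^*(T):\mathbb ZR_s]=|Z(G_s^\circ)|$. By Lemma \ref{l:ursell}, the point $s$ contributes
\[
\frac{|W(R_s)|}{|W|}\,\frac{Z^D_{\fg_s}(E)}{|Z(G_s^\circ)|}.
\]
Now sum over $W$-orbits, using $\pi_0(G_s)=\mathrm{Stab}_W(s)/W(R_s)$.
\end{proof}

\subsection{} Let $A=(\bC^\times)^2$ if $n=1$, and let $A\subset(\bC^\times)^4$ be the torus $q_0q_1q_2q_3=1$ if $n=3$. The use of the cubic potential below is familiar from $K$-theoretic Donaldson--Thomas theory \cite{NO}.

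\begin{proposition}\label{p:poles}
\begin{enumerate}
\item The function $c^{-\dim\fh}I_H$ is rational. Its denominator is a product of factors $1-q_0^d$ and $1-q_1^{m_1}\cdots q_n^{m_n}$ with $m_a\ge0$.
\item Let $n=1$, or let $n=3$ and $H$ be connected. Then $I_H|_A$ is symmetric in $q_0,\dots,q_n$, and its denominator is a product of factors $1-q_a^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a nondegenerate invariant form on $\fh$ and homogeneous generators $p_i$ of $\bC[\fh]^H$, of degrees $d_i>0$. Let $K$ be the free supercommutative algebra on the following generators:
\begin{itemize}
\item even coordinates of $x_0,\dots,x_n\in\fh$, with $x_a$ of weight $q_a$;
\item odd coordinates of $y_1,\dots,y_n\in\fh$, with $y_a$ of weight $q_0q_a$;
\item odd generators $\eta_{a,i}$ of weight $q_a^{d_i}$, for $0\le a\le n$.
\end{itemize}
Let $\partial_1$ be the Koszul differential with $\partial_1y_a=[x_0,x_a]$ and $\partial_1\eta_{a,i}=p_i(x_a)$. The weighted Euler characteristic of $K^H$ is
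\[
\chi=c^{-\dim\fh}I_H\prod_{a,i}(1-q_a^{d_i}).
\]
The space $K^H$ is a finitely generated module over $\mathcal O=\bC[\fh^{n+1}]^H$.

(1) The cohomology of $\partial_1$ is supported where $x_0$ is nilpotent and commutes with every $x_a$. At such a point, a Jacobson--Morozov cocharacter contracts $x_0$ to $0$ while the other $x_a$ converge. So every invariant of positive degree in $x_0$ vanishes there. Hence $H^\bullet(K^H,\partial_1)$ lives in finitely many $q_0$-degrees and is finitely generated over $\bC[\fh^n]^H$. The Hilbert--Serre theorem gives (1).

(2) A tuple of commuting nilpotent elements has $0$ in the closure of its orbit. For $n=1$, it follows that $H^\bullet(K^H,\partial_1)$ is finite dimensional, so $\chi$ is a polynomial. The symmetry is visible in the integral.

Let $n=3$, and let $\partial_2$ be multiplication by
\[
(y_1,[x_2,x_3])+(y_2,[x_3,x_1])+(y_3,[x_1,x_2]).
\]
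It anticommutes with $\partial_1$ by the Jacobi identity, and it commutes with $A$. Put $\partial=\partial_1+\partial_2$. The coordinates of all the $[x_a,x_b]$, and all the $p_i(x_a)$, are anticommutators of $\partial$ with multiplications or contractions by odd generators. They therefore annihilate its cohomology. So $H^\bullet(K^H,\partial)$ is a finitely generated $\mathcal O$-module supported at the origin, and it is finite dimensional.

Give $x_0$, $y_a$, $\eta_{0,i}$ the degrees $2$, $1$, $2d_i-1$. For $a>0$, give $x_a$, $\eta_{a,i}$ the degrees $0$, $-1$. Then $\partial$ has degree $1$, and the filtration by $q_0$-degree is finite in each degree. The resulting spectral sequence starts from $H^\bullet(K^H,\partial_1)$, whose $A$-weight spaces are finite dimensional by the proof of (1). Therefore $\chi|_A$ is the Euler characteristic of $H^\bullet(K^H,\partial)$, a Laurent polynomial.

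Symmetry in $q_1,q_2,q_3$ is clear. Now exchange multiplication and contraction for the coordinates of $y_2$ and $y_3$. This identifies $(K,\partial)$, as a $\mathbb Z/2$-graded complex and up to the signs of generators, with the complex built from $(x_1,x_0,x_3,x_2)$. The identification is $H$-equivariant because $H$ is connected. It preserves parity, and it shifts $A$-weights by $(q_0^2q_2q_3)^{\dim\fh}=(q_0/q_1)^{\dim\fh}$. Since $c=q_0^{-1}$, the function $I_H|_A$ is invariant under the permutation $(01)(23)$, and hence under $S_4$.
\end{proof}

From now on $I_H$ and $\Omega^D_G$ denote the continued functions. Proposition \ref{p:poles} applies to $\Omega^D_G$ as well, by (\ref{e:Omega}).

\section{The spectral expansion}\label{s:spec}

\subsection{} For $\varphi:SL_2\to H$ and a semisimple $k\in H_\varphi$, let $\Xi(\varphi,k)$ be the multiset of pairs $(j,x)$, where $x$ is an eigenvalue of $k$ on $\mathrm{Hom}_{SL_2}(V_j,\fh)$. These spaces are self-dual, so $\Xi(\varphi,k)$ is stable under $x\mapsto x^{-1}$.

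Let $f=(f_j)$ be a family of continuous functions on the unit circle such that $f_0(x)=(1-x)f_0^\flat(x)$ with $f_0^\flat$ continuous. Put $f_j^\flat=f_j$ for $j>0$, and define
\[
\CS_H(f)=\sum_\varphi\int_{H_{\varphi,c}}\ \prod_{(j,x)\in\Xi(\varphi,k)}f_j^\flat(x)\,dk,
\]
the sum being over conjugacy classes of $\varphi$. The main example is
\begin{equation}\label{e:phi}
\phi_j(x)=c^{2j+1}\,\frac{1-xq_0^{-j}}{1-xq_0^{j+1}}\prod_{a=1}^n\frac{1-xq_aq_0^{j+1}}{1-xq_aq_0^{-j}}=\prod_{i=-j}^{j}\phi_0(xq_0^i).
\end{equation}
Note that $\phi_0^\flat(1)=F$ and $\phi_0(x)\phi_0(x^{-1})=\omega(x)$.

The following is a form of the spherical Plancherel formula. We include a proof, which follows the idea of \cite{KO}.

\begin{proposition}\label{p:spec}
If $q_0>1$ and $0<q_1,\dots,q_n<1$, then $I_H=\CS_H(\phi)$.
\end{proposition}

\begin{proof}
Let $U$ be a finite dimensional $H$-module with character $\psi$. The Hilbert series of $(\bC[\fh]\otimes U)^H$ is the rational function
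\[
P(q)=\int_{H_c}\frac{\psi(k)}{\det_\fh(1-qk)}\,dk\qquad(|q|<1).
\]
Let $\mathcal N$ be the nilpotent cone. By Kostant's theorem, $\bC[\fh]\cong\bC[\mathcal N]\otimes\bC[\fh]^{H^\circ}$, the second factor is a polynomial ring, and $(\bC[\mathcal N]\otimes U)^{H^\circ}$ is finite dimensional. Replacing the polynomial ring by its local cohomology at the origin re-expands its character at $q=\infty$. So the expansion of $P$ at $\infty$ is the graded Euler characteristic of $(H^\bullet_{\mathcal N}(\fh,\mathcal O_\fh)\otimes U)^H$.

Filter $\mathcal N$ by orbits. Let $e$ be the nilpotent element attached to $\varphi$, and let $N=\fh/[\fh,e]$. The orbit of $e$ contributes $(-1)^{\dim N}$ times the Euler characteristic of
\[
H^\bullet\big(Z_H(e),\ S(N)\otimes\det N\otimes U\big).
\]
The grading is the action of the copy of $\bC^\times$ that fixes $e$. It combines the dilation of $\fh$ by $q^{-1}$ with $q^\varphi=\varphi(\mathrm{diag}(q^{1/2},q^{-1/2}))$. Its weights on $N$ are the $q^{-j-1}$, so each degree is finite dimensional. The group $Z_H(e)$ is the semidirect product of $H_\varphi$ and a unipotent group, and the dual of the Lie algebra of the latter has the weights $q^{-j}$ with $j>0$. Hence, for $q>1$,
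\[
P(q)=\sum_\varphi\int_{H_{\varphi,c}}\psi(kq^\varphi)\,
\frac{\prod_{(j,x),\,j>0}(1-xq^{-j})}{\prod_{(j,x)}(1-xq^{j+1})}\,dk.
\]
Apply this, with $q=q_0$, to each coefficient of the power series
\[
\prod_{a=1}^n\frac{\det_\fh(1-q_0q_ak)}{\det_\fh(1-q_ak)}
\]
in $q_1,\dots,q_n$. At $kq_0^\varphi$ the product telescopes along each $V_j$, as in (\ref{e:phi}). So $I_H$ and $\CS_H(\phi)$ have the same Taylor series in $q_1,\dots,q_n$. Both are holomorphic for $|q_a|<1$, the first by Proposition \ref{p:poles}(1) and the second by (\ref{e:phi}).
\end{proof}

\subsection{} We recall the Weyl integration formula for a compact group $K$ that may be disconnected; see \cite[IV.4]{BtD} for the structure theory behind it. A Cartan coset is a set $C=k_0S$, where $S$ is a maximal torus of $Z_K(k_0)^\circ$. For a class function $\psi$,
\begin{equation}\label{e:Weyl}
\int_K\psi=\sum_C\frac1{[N_K(C):S]}\int_C\psi(k)\,{\det}_{\mathfrak k/\mathfrak s}(1-k)\,dk,
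\end{equation}
where $C$ runs over conjugacy classes and $dk$ has mass $1$. When this is applied to $\CS_H(f)$, the integrand on $C$ becomes $f_0^\flat(1)^{\dim S}$ times the product of $f_j(x)$ over the remaining pairs $(j,x)$.

Call $(s,\varphi)$ discrete if $s\in H_\varphi$ is semisimple and the common centralizer $H_{s,\varphi}$ is finite. For such a pair, put
\begin{equation}\label{e:gamma}
\gamma_{s,\varphi}(q)=\prod_{(j,x)\in\Xi(\varphi,s)}q^j\,\frac{1-xq^{-j}}{1-xq^{-j-1}}.
\end{equation}
It is real for $q>1$, and it tends to $m(\varphi,\fh_s)$ as $q\to1$. Therefore
\begin{equation}\label{e:limit}
\lim_{q\to1}\sum_{(s,\varphi)\text{ discrete}}\frac{\gamma_{s,\varphi}(q)^2}{|H_{s,\varphi}|}=\sum_sz(H_s).
\end{equation}

\begin{corollary}\label{c:disc}
For $q>1$,
\[
I^6_H(q,q^{-1})=q^{-\dim\fh}\sum_{(s,\varphi)\ \mathrm{discrete}}\frac{\gamma_{s,\varphi}(q)^2}{|H_{s,\varphi}|}.
\]
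In particular, it is zero if the centre of $H$ contains a nontrivial torus.
\end{corollary}

\begin{proof}
Here $F=0$, so only the cosets with $S=1$ contribute to $\CS_H(\phi)$. These are the discrete pairs. By (\ref{e:phi}) and the symmetry $x\mapsto x^{-1}$, the product of the $\phi_j(x)$ is $q^{-\dim\fh}\gamma_{s,\varphi}(q)^2$.
\end{proof}

\subsection{} Define $w_j(x)=f_j(x)f_j(x^{-1})$ and
\[
\CS^\el_G(f)=\sum_{L\supset T}\mu(L)\frac{|W_L|}{|W|}\CS_L(f).
\]

\begin{lemma}\label{l:shape}
The number $\CS_G^\el(f)$ is a finite linear combination, with coefficients independent of $f$, of terms
\begin{equation}\label{e:term}
f_0^\flat(1)^{\dim S}\prod_{(j,x)\in\Xi_0}f_j(x)\int_S\prod_{i\in\Gamma}\big(w_{j_i}(\zeta_i\beta_i(t))-1\big)\,dt.
\end{equation}
Here $S$ is a compact torus, the $\beta_i$ are nontrivial characters spanning $X^*(S)\otimes\mathbb Q$, and $|\zeta_i|=1$. The multiset $\Xi_0$ is stable under $x\mapsto x^{-1}$ and does not contain $(0,1)$.
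\end{lemma}

\begin{proof}
Apply (\ref{e:Weyl}) to each $L_{\varphi,c}$. A Cartan coset $C=k_0S$ determines the Levi subgroup $M=Z_L(S)$. It contains $C$ and the image of $\varphi$. Its connected centre $A_M$ is the complexification of $S$, and $Z_M(\varphi,k_0)^\circ=A_M$. Conversely, such a triple $(M,\varphi,C)$ gives a Cartan coset for every $L\supset M$. The number of $L$-conjugates of $M$ that contain $T$ is $|W_L|/(|W_M|\,[N_L(M):M])$. Hence
\[
\CS_L(f)=\sum_{T\subset M\subset L}\frac{|W_M|}{|W_L|}\sum_{(\varphi,C)/M}\frac1{[N_M(\varphi,C):A_M]}\int_C\Psi_L,
\]
where $\Psi_L$ is the integrand described after (\ref{e:Weyl}).

Decompose $\mathrm{Lie}(L)$ into weight spaces for $A_M$. The zero weight space contributes to $\Psi_L$ the two factors in front of the integral in (\ref{e:term}), which do not depend on $L$. A pair of weights $\pm\beta$ contributes, at $k_0t$, a product of factors $w_j(\zeta\beta(t))$. Write each of these as $1+(w_j-1)$ and expand. A given set $\Gamma$ of factors occurs for exactly those $L$ that contain the Levi subgroup generated by $M$ and the corresponding weight spaces. The sum against $\mu(L)$ therefore keeps only the spanning sets.
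\end{proof}

Now let $f$ depend on a parameter $\ep\to0^+$. We call it \emph{tame} if
\[
f_0^\flat(1)=O(\ep^{-1}),\qquad \|w_j\|_\infty=O(1),\qquad \|w_j-1\|_1=O(\ep),
\]
and $f_j(x)=O(1)$ for each fixed $(j,x)\ne(0,1)$. The next estimate is the usual one for a Mayer expansion; compare \cite{NS}.

\begin{lemma}\label{l:mayer}
\begin{enumerate}
\item If $f$ is tame, then $\CS^\el_G(f)$ is bounded.
\item Let $f$ and $f'$ be tame. Suppose that $f_0^\flat(1)/f_0'^\flat(1)\to1$, that $\|w_j-w_j'\|_\infty=o(\ep)$, and that $f_j(x)-f'_j(x)\to0$ for $x=\pm1$, $(j,x)\neq(0,1)$. Then $\CS^\el_G(f)-\CS^\el_G(f')\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim S$ in (\ref{e:term}). Linearly independent characters of $S$ are independent and uniformly distributed. Choosing $d$ of them from $\Gamma$, we see that the integral is $O(\ep^d)$. This proves (1).

For (2), replace the $w_{j_i}$ by $w'_{j_i}$ one at a time. After one factor is removed, the others still have rank at least $d-1$. So the two integrals differ by $o(\ep^d)$. The product over $\Xi_0$ is a product of values $w_j(x)$ and $f_j(\pm1)$, so it changes by $o(1)$.
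\end{proof}

\section{Formal degrees and elliptic fake degrees}\label{s:fd}

\subsection{} In this section $G$ is simple and adjoint. Let $\mathcal G$ be the split simply connected $p$-adic group with dual group $G$, over a field with residue cardinality $q$. Give an Iwahori subgroup volume $1$. For a proper subset $J$ of the set of affine simple reflections, let $\mathcal P_J$ be the standard parahoric subgroup. Let $U_J$ be its pro-unipotent radical and $W_J$ its Weyl group. The volume of $\mathcal P_J$ is the Poincar\'e polynomial $P_J(q)$. Determinants of Weyl group elements are taken on the $r$-dimensional reflection representation. We use three known results.

\begin{enumerate}
\item[(a)] The unipotent discrete series of $\mathcal G$ are indexed by the classes of triples $(s,\varphi,\rho)$, where $(s,\varphi)$ is discrete and $\rho$ is an irreducible representation of $G_{s,\varphi}$ \cite{So}. Their formal degrees are
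\[
\hat\mu(\pi)=\frac{\dim\rho}{|G_{s,\varphi}|}\,(q-1)^r\,q^{-|R^+|-r}\,|\gamma_{s,\varphi}(q)|.
\]
This is the conjecture of \cite{HII}, proved for these representations in \cite{FOS}. The number $|\gamma_{s,\varphi}(q)|$ is the absolute value of the adjoint gamma factor.

\item[(b)] For an irreducible tempered unipotent representation $\pi$, the sum
\[
\sum_J(-1)^{r-|J|}\frac{\dim\pi^{U_J}}{P_J(q)}
\]
is $\hat\mu(\pi)$ if $\pi$ is a discrete series, and $0$ otherwise. Indeed, it is the value at $1$ of the Euler--Poincar\'e function of $\pi$ \cite[III.4]{ScSt}. That function has trace zero on properly induced representations, and by \cite{Me} it has trace $\delta_{\pi,\pi'}$ on a discrete series $\pi'$.

\item[(c)] The degrees of the unipotent characters of $\mathcal P_J/U_J$ are obtained, up to sign, by applying the exotic Fourier transform to the fake degrees \cite[Theorem 4.23 and (4.26.1)]{Lu}. This transform is unitary. The fake degree of an irreducible character $\delta$ of $W_J$ is
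\[
(1-q)^rP_J(q)\,\big\langle\delta,\ 1/\det(1-q\,\cdot)\big\rangle_{W_J}.
\]
\end{enumerate}

\subsection{} As in \cite{CO}, the elliptic pairing of real class functions on $W$ is
\[
\langle\psi,\psi'\rangle^\el_W=\frac1{|W|}\sum_w\psi(w)\psi'(w)\det(1-w).
\]
Put $\mathsf S_q(w)=1/\det(1-qw)$. The elliptic fake degree of $\psi$ is $(q-1)^r\langle\psi,\mathsf S_q\rangle_W^\el$. The next result says that formal degrees and elliptic fake degrees, the latter taken over an orthonormal basis, have the same sum of squares.

\begin{proposition}\label{p:pars}
Summing over the unipotent discrete series,
\[
\sum_\pi\hat\mu(\pi)^2=(q-1)^{2r}\langle\mathsf S_q,\mathsf S_q\rangle^\el_W.
\]
Consequently,
\begin{equation}\label{e:pars}
\sum_sz(G_s)=\frac1{|W|}\sum_{\det(1-w)\ne0}\frac1{\det(1-w)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the function
\[
h=\sum_J\frac{(-1)^{r-|J|}}{P_J(q)^2}\sum_\tau\tau(1)\,\overline\tau
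\]
on $\mathcal G$. Here $\tau$ runs over the unipotent characters of $\mathcal P_J/U_J$, inflated to $\mathcal P_J$ and extended by zero. If an irreducible $\pi$ is unipotent, all constituents of the $\pi^{U_J}$ are unipotent; otherwise none is. By (b), the trace of $h$ on an irreducible tempered $\pi$ is $\hat\mu(\pi)$ for a unipotent discrete series and $0$ in all other cases. The Plancherel formula gives $h(1)=\sum_\pi\hat\mu(\pi)^2$.

By (c), $\sum_\tau\tau(1)^2$ is the sum of the squares of the fake degrees. Hence
\[
h(1)=(q-1)^{2r}\sum_J\frac{(-1)^{r-|J|}}{|W_J|}\sum_{w\in W_J}\mathsf S_q(w)^2.
\]
The alcoves give a cell decomposition of the quotient of the apartment by the coroot lattice. Taking the $W$-equivariant Euler characteristic of this torus, we find that $\sum_J(-1)^{r-|J|}\mathrm{Ind}_{W_J}^W1$ is the character $w\mapsto\det(1-w)$. This proves the first formula.

By (a), it reads
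\[
q^{-2|R^+|-2r}\sum_{(s,\varphi)}\frac{\gamma_{s,\varphi}(q)^2}{|G_{s,\varphi}|}=\langle\mathsf S_q,\mathsf S_q\rangle_W^\el.
\]
This holds for all prime powers, so it is an identity of rational functions in $q^{1/2}$. Let $q\to1$ and use (\ref{e:limit}).
\end{proof}

Both sides of (\ref{e:pars}) are multiplicative, so it holds for every adjoint group.

\section{Evaluation of the integrals}\label{s:proof}

\subsection{} We first reduce Theorem \ref{t:main} to the following statement.

\begin{proposition}\label{p:value}
Let $G$ be adjoint. The functions $(-1)^r\Omega^4_G$, $\Omega_G^6$ and $\Omega_G^{10}|_A$ are regular at the point where all $q_a=1$. Their values there are $\sum_sz(G_s)$, $\sum_sz(G_s)$ and $\sum_sz^{(2)}(G_s)$, respectively.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $G$ adjoint and put $q_a=e^{-\ep E_a}$. By Proposition \ref{p:poles}(1), $\Omega^D_G$ has a Laurent expansion in $\ep$. Its coefficients are rational in $E$, and their denominators are products of $E_0$ and of linear forms in $E_1,\dots,E_n$. By Proposition \ref{p:scale}, the coefficients of negative powers vanish for positive $E$, hence identically. The constant coefficient is the sum in that proposition.

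In this sum, $s=1$ gives $Z^D_\fg(E)$, and every other $s$ has $\dim\fg_s<\dim\fg$. By induction, $Z^D_\fg$ is rational with a denominator of the same kind. For $D=10$, such a denominator does not vanish identically on $\sum E_a=0$.

Now let $E$ be generic, and lie on this hyperplane if $D=10$. The constant coefficient is then the value given by Proposition \ref{p:value}. By induction and (\ref{e:isog}), the terms with $s\ne1$ in the two sums agree. So the terms with $s=1$ agree as well.
\end{proof}

The next three subsections prove Proposition \ref{p:value}.

\subsection{} Let $D=4$ and write $q=q_0$. Let $d_1,\dots,d_r$ be the degrees of $W_L$ on the Lie algebra of $T$. By Chevalley's restriction theorem and Molien's formula for the sign character,
\[
I_L=\frac{q^{r/2+|R_L^+|}}{\prod_i(1-q^{d_i})}=\frac{q^{r/2}}{|W_L|}\sum_{w\in W_L}\frac{\det w}{\det(1-qw)}.
\]
Each $w$ lies in a smallest $W_L$, and this is $W$ exactly when $w$ is elliptic, that is, $\det(1-w)\ne0$. An elliptic element has $\det w=(-1)^r$. Thus
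\begin{equation}\label{e:D4}
(-1)^r\Omega^4_G=\frac{q^{r/2}}{|W|}\sum_{w\text{ elliptic}}\frac1{\det(1-qw)},
\end{equation}
which is the formula proposed in \cite{LY1}. It is regular at $q=1$, and by (\ref{e:pars}) its value is $\sum_sz(G_s)$.

\subsection{}\label{ss:reg} Next we prove regularity for $D=6$ and $D=10$. Let $q_1=1-\ep$. If $n=1$, fix $q_0>1$. If $n=3$, fix $0<q_2,q_3<1$ and put $q_0=(q_1q_2q_3)^{-1}$, which exceeds $1$. In both cases Proposition \ref{p:spec} gives $\Omega^D_G=\CS^\el_G(\phi)$.

We claim that $\phi$ is tame. The conditions on $\phi_0^\flat(1)$ and $\phi_j(x)$ are clear from (\ref{e:phi}). Since $b(1)=0$ and $b(v)=b(v^{-1})$, formula (\ref{e:omega}) shows that
\begin{equation}\label{e:trivial}
\omega\equiv1\text{ at every point of $A$ where some }q_a=1.
\end{equation}
For $j>0$, formula (\ref{e:phi}) shows that $w_j(x)$ is analytic in $q_1$ near $1$, uniformly on $|x|=1$. Also $w_j(x)=\prod_i\omega(xq_0^i)$, so $w_j=1+O(\ep)$ by (\ref{e:trivial}). For $j=0$,
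\[
w_0=\omega=\frac{\sigma}{\sigma+b(q_1)}\,(1+O(\ep)).
\]
Here $b(q_1)\sim\ep^2$, so the integral of $b(q_1)/(\sigma+b(q_1))$ over the circle is $O(\ep)$. This proves the claim.

By Lemma \ref{l:mayer}(1), $\Omega^D_G$ stays bounded. The fixed parameters range over an open set, so $\Omega^D_G|_A$ has no pole along $q_1=1$. By the symmetry in Proposition \ref{p:poles}(2), it has no pole along any $q_a=1$. By the same proposition, no other polar divisor passes through the identity of $A$. So $\Omega^D_G|_A$ is regular there.

For $D=6$ we compute the value along the curve $(q,q^{-1})$. By Corollary \ref{c:disc}, the proper Levi subgroups contribute nothing on this curve, so $\Omega_G^6=I^6_G$ there. By (\ref{e:limit}) the value is $\sum_sz(G_s)$.

\subsection{} It remains to compute the value for $D=10$. We compare $\Omega_G^{10}$ with a sum of six-dimensional integrals, as the argument of \cite{KaSm} suggests. For $0<q_2,q_3<1$, define
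\[
f_0'(x)=\frac{(1-x)(1-q_2q_3x)}{(1-q_2x)(1-q_3x)},\qquad f'_j=1\quad(j>0).
\]
Then
\begin{equation}\label{e:prime}
\Omega'(q_2,q_3):=\CS^\el_G(f')=\sum_{L\supset T}\mu(L)\frac{|W_L|}{|W|}\sum_{\varphi:SL_2\to L}I^6_{L_\varphi}(q_2,q_3),
\end{equation}
and
\[
w_0'=\frac{\sigma(\sigma+b(q_2q_3))}{(\sigma+b(q_2))(\sigma+b(q_3))}.
\]

\begin{lemma}\label{l:prime}
The function $\Omega'$ is regular at $(1,1)$, with value $\sum_sz^{(2)}(G_s)$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:poles}(2) for the groups $L_\varphi$, the function $\Omega'$ is symmetric and its denominator is a product of factors $1-q_a^d$. For fixed $q_2$ and $q_3=1-\ep$, the family $f'$ is tame, as in \ref{ss:reg}. So $\Omega'$ is regular at $(1,1)$.

Evaluate (\ref{e:prime}) along the curve $(q,q^{-1})$. If $L\ne G$, the torus $A_L$ is central in $L_\varphi$, and the term vanishes by Corollary \ref{c:disc}. By (\ref{e:limit}), the terms with $L=G$ tend to the sum of $z(G_{s,\varphi})$ over all classes of commuting pairs $(s,\varphi)$ with $s$ semisimple. Summing first over $\varphi$ gives $\sum_sz^{(2)}(G_s)$.
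\end{proof}

Now fix $q_0>1$. Let $q_2=q_3=1-\ep$ and $q_1=(q_0q_2q_3)^{-1}$, so that $q_1\to q_0^{-1}<1$. Then $\Omega^{10}_G=\CS^\el_G(\phi)$. The family $f'$ is tame by (\ref{e:bound}). We check the other hypotheses of Lemma \ref{l:mayer}(2) for $\phi$ and $f'$.

First consider the functions $w_j$ for $j>0$, together with
\[
\frac{w_0}{w_0'}=\frac{(\sigma+b(q_0q_2))(\sigma+b(q_0q_3))}{(\sigma+b(q_0))(\sigma+b(q_1))}.
\]
On $A$, with $q_0$ fixed, they are analytic in $(q_2,q_3)$ near $(1,1)$, uniformly on $|x|=1$. By (\ref{e:trivial}) they equal $1$ when $q_2=1$ and when $q_3=1$. They are therefore $1+O(\ep^2)$, and $\|w_j-w'_j\|_\infty=O(\ep^2)$ for all $j$.

Next, for $(j,x)\ne(0,1)$, formula (\ref{e:phi}) gives
\[
\phi_j(x)\longrightarrow q_0^{-2j-1}\,\frac{(1-xq_0^j)(1-xq_0^{j+1})}{(1-xq_0^{-j})(1-xq_0^{-j-1})}.
\]
This limit is finite, and it equals $1$ for $x=\pm1$. The same is true of the limit of $f'_j(x)$. Finally,
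\[
\frac{\phi_0^\flat(1)}{f_0'^\flat(1)}=q_0^{-1}\,\frac{1-(q_2q_3)^{-1}}{1-q_2q_3}\cdot\frac{(1-q_0q_2)(1-q_0q_3)}{(1-q_0)(1-q_1)}\longrightarrow1.
\]
These estimates also show that $\phi$ is tame.

For $q_0$ close to $1$, Lemma \ref{l:mayer}(2) and \ref{ss:reg} now give
\[
\Omega_G^{10}|_A\,(q_0,q_0^{-1},1,1)=\Omega'(1,1).
\]
Let $q_0\to1$ and apply Lemma \ref{l:prime}. This completes the proof of Proposition \ref{p:value}, and so of Theorem \ref{t:main}.\qed

\subsection{} We work out the classical series. For $PGL_N$, only the principal $\varphi$ has finite centralizer, and its spins are $1,\dots,N-1$. So $z(PGL_N)=N^{-2}$. The semisimple groups $G_\varphi$ are the $PGL_d$ with $d\mid N$, so $z^{(2)}(PGL_N)=\sum_{d\mid N}d^{-2}$. These are the values of \cite{MNS}.

By (\ref{e:isog}), the integrals for $\mathfrak{sp}_N$ are twice the values of $z$ or $z^{(2)}$ on $Sp_N$. Those for $\mathfrak{so}_N$ are $2$ or $4$ times the values on $O_N$, according as $N$ is odd or even. For $D=4$ the sign $(-1)^r$ is understood. Put
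\[
\mathsf O(x)=(1+x)^{3/8}(1-x)^{-1/8},\qquad \mathsf P(x)=(1-x^2)^{-1/8}.
\]

\begin{corollary}
We have $\sum_Nz(O_N)x^N=\mathsf O(x)$ and $\sum_Nz(Sp_N)x^N=\mathsf P(x)$, and
\begin{align*}
\sum_Nz^{(2)}(O_N)x^N&=\prod_{i\ge1}\mathsf O(x^{2i-1})\,\mathsf P(x^{2i}),\\
\sum_Nz^{(2)}(Sp_N)x^N&=\prod_{i\ge1}\mathsf P(x^{2i-1})\,\mathsf O(x^{2i}).
\end{align*}
\end{corollary}

\begin{proof}
The function $\Omega^4_G$ depends only on $\fg$. So Theorem \ref{t:main}, Proposition \ref{p:scale} and (\ref{e:D4}) show that (\ref{e:pars}) holds for every connected semisimple $G$.

The elliptic classes in types $B_r$ and $C_r$ correspond to the partitions $\lambda$ of $r$. If $\lambda$ has $\ell$ parts, then $\det(1-w)=2^\ell$, and the centralizer is $2^\ell$ times as large as that of $\lambda$ in $S_r$. So the right side of (\ref{e:pars}) is the coefficient of $x^{2r}$ in $(1-x^2)^{-1/4}$. In type $D_r$ only even $\ell$ occur, and it is the coefficient in $(1-x^2)^{-1/4}+(1-x^2)^{1/4}$.

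On the left side, $s$ has eigenvalues $\pm1$, and $-1$ has even multiplicity. Let $o(x)$ and $p(x)$ be the generating series of $z(O_N)$ and $z(Sp_N)$. We obtain
\[
p(x)^2=(1-x^2)^{-1/4},\qquad
o(x)\big(o(x)+o(-x)\big)=(1+x)(1-x^2)^{-1/4}+(1-x^2)^{1/4},
\]
where the terms with $N\le2$ are checked directly. These equations have unique solutions with constant term $1$, namely $\mathsf P$ and $\mathsf O$.

The last two formulas follow because the centralizer of $\varphi$ is a product of orthogonal and symplectic groups, one for each size of Jordan block.
\end{proof}

\begin{example}
For $D=10$ we get $81/64$ for $\mathfrak{sp}_4$ and $325/256$ for $\mathfrak{so}_7$. In type $G_2$, the two distinguished orbits have spins $(1,5)$ and $(1,1,1,2)$, so
\[
z(G_2)=\Big(\frac5{12}\Big)^2+\frac16\Big(\frac1{12}\Big)^2=\frac{151}{864}.
\]
The five nilpotent orbits have reductive centralizers $1$, $S_3$, $SL_2$, $SL_2$ and $G_2$. Hence
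\[
z^{(2)}(G_2)=1+\frac16+\frac18+\frac18+\frac{151}{864}=\frac{1375}{864}.
\]
These agree with the residue computations in \cite{KrSt,St}.
\end{example}

\appendix

\section{Values for the exceptional groups}\label{s:exc}

The table evaluates (\ref{e:intro}). For each distinguished orbit it lists the integer $M\,m(\varphi,\fg)$, where $M$ is the common denominator shown. The subscript is $|A(e)|$, omitted when it is $1$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|p{5.2cm}|c|}
\hline
$G$ & $M$ & $M\,m(\varphi,\fg)$ & $z(G_\ad)$\\
\hline
$G_2$ & $12$ & $5$, $1_6$ & $151/864$\\
\hline
$F_4$ & $1152$ & $385$, $175_2$, $40_2$, $2_{24}$ & $493013/3981312$\\
\hline
$E_6$ & $324$ & $77$, $35$, $3_2$ & $14317/209952$\\
\hline
$E_7$ & $9216$ & $2431$, $1430$, $539$, $245_2$, $25_2$, $2_6$ & $24826523/254803968$\\
\hline
$E_8$ & $2^{14}3^55^2$ & $30808063$, $22309287$, $14226212$, $6067776_2$, $4855851_2$, $1787500_2$, $721875_2$, $241472_6$, $177147_6$, $21875_6$, $12_{120}$ & $\frac{6304867107459827}{2^{26}\,3^{11}\,5^5}$\\
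\hline
\end{tabular}
\end{center}

\end{document}
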